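# Multiprocessor feasibility of sporadic real-time tasks is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is PSPACE-complete to decide whether a system of constrained-deadline sporadic tasks is feasible on identical processors, even if all numbers are written in unary. The problem was known to be coNP-hard and solvable in exponential space. We also prove that schedulability under global EDF and under global rate-monotonic scheduling is PSPACE-complete, already for $m+1$ implicit-deadline tasks on $m$ processors, and that online feasibility is PSPACE-hard. This answers a question of Bonifaci and Marchetti-Spaccamela. The main reduction adapts the prime-length clocks that Perrot, Sené and Tapin used for block-parallel automata networks.

## 1. Introduction

Time is divided into unit slots, and all intervals are sets of integers. A *sporadic task* is a triple $(C,D,T)$ of positive integers with $C\le D\le T$. This is the *constrained-deadline* model; deadlines are *implicit* if $D=T$. A task releases jobs at arbitrary integer times that are at least $T$ apart. A job released at $r$ needs up to $C$ slots of its *window* $[r,r+D)$. There are $m$ identical processors, so at most $m$ jobs run in each slot. Preemption and migration are free.

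Given a list of tasks and $m$, there are three basic questions.

- **Feasibility:** does every legal job sequence have a schedule that meets all deadlines?
- **Online feasibility:** does some online algorithm meet all deadlines on every legal job sequence?
- **Schedulability:** does a specified policy do so? The standard policies run up to $m$ pending jobs, preferring earlier deadlines (*global EDF*) or smaller $T$ (*global RM*). Ties are broken by task index.

### Previous results

Baruah and Pruhs [1] listed the design of any exact feasibility test among the main open problems of real-time scheduling. Bonifaci and Marchetti-Spaccamela [2] gave the first one, using exponential space and doubly exponential time. They also decided online feasibility in exponential time, and schedulability by memoryless policies such as EDF and RM in polynomial space. For all three problems they asked for better algorithms or for hardness beyond coNP.

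The known lower bounds come from one processor. There, feasibility and EDF-schedulability are coNP-hard (Eisenbrand and Rothvoß [5]), even strongly (Ekberg and Yi [6]), and fixed-priority schedulability is NP-hard [7].

PSPACE-hardness was known for richer inputs. Geeraerts, Goossens and Lindström [8] proved it for a general schedulability problem in which the scheduler is specified with the instance. Bonifaci and Marchetti-Spaccamela [3] proved it in 2025 for feasibility of tasks whose jobs are precedence graphs. Pinwheel scheduling, a different problem with no adversarial releases, was recently proved PSPACE-complete for binary input [14]. To my knowledge, PSPACE-hardness was not known for feasibility of ordinary sporadic tasks, or for their schedulability under EDF or RM.

### New results

**Theorem 1.** Feasibility of constrained-deadline sporadic tasks on identical processors is in PSPACE for binary input, and is PSPACE-hard even for unary input.

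**Theorem 2.** For binary input, the following hold even for $m+1$ tasks on $m$ processors.

1. Schedulability under global EDF, and under global RM, is PSPACE-complete, even with implicit deadlines.
2. Feasibility is PSPACE-complete, and online feasibility is PSPACE-hard.

With at most $m$ tasks, all these problems are trivial.

### Method

Perrot, Sené and Tapin [13] run cycles of distinct prime lengths in parallel. One step of their network ends only when all cycles end together. A step therefore has exponentially many substeps, and they evaluate a circuit once per substep.

We impose this structure on certificates of infeasibility. A certificate is forced to consist of *frames*, each encoding one step of a computation. For each of several primes $p$, a clock task contributes its full demand only if the number of frames is divisible by $p$. The processors can be overloaded only when all clocks end together, and by then the frames have carried out an exponentially long computation.

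Congruences have long been used for coNP-hardness in real-time scheduling [11], where they select a single instant. Here they force the length of a computation. Since tasks have no local functions, the computation must also be built: we encode it by displacing the slots of a frame by one unit. The reduction from consistent sequences of satisfying assignments is in the spirit of Orlin's periodic satisfiability [12], which was used for other deadline problems in [9, 14].

## 2. Overloaded sets and the upper bound

The *laxity* of a task $\tau$ is $L_\tau=D-C$. Given a finite set $S$ of slots, the *score* of a window $I$ of $\tau$ is $|I\cap S|-L_\tau$. A window is *scoring* if its score is positive.

Let $F_\tau(S)$ be the largest total score of a finite, possibly empty, family of windows whose starts are at least $T$ apart. We always take optimal families to contain only scoring windows. The windows of a family are disjoint, so deleting a point of $S$ lowers $F_\tau(S)$ by 0 or 1. Put
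$$\Phi(S)=\sum_\tau F_\tau(S)-m|S|.$$

The next lemma is Horn's flow criterion [10], in the form used by Chen, Megow and Schewior [4].

**Lemma 3.** A system is infeasible if and only if $\Phi(S)>0$ for some finite $S$.

*Proof.* We may assume that every job needs its full $C$. Each job has finitely many possible sets of slots, and each slot lies in finitely many windows. By compactness, it suffices to consider finite job sets.

Join a source to each job $j$ with capacity $C_j$. Join $j$ to each slot of its window $I_j$ with capacity 1, and each slot to a sink with capacity $m$. Schedules are integral flows of value $\sum_j C_j$. The cheapest cut whose source side contains exactly the slots $S$ has capacity
$$m|S|+\sum_j\min(C_j,|I_j\setminus S|)=m|S|+\sum_j C_j-\sum_j(|I_j\cap S|-L_j)^+ .$$
Apply the max-flow min-cut theorem and maximize over legal job sets. ∎

**Proposition 4.** Feasibility is in PSPACE.

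*Proof.* For a finite release pattern, let $\nu(t)$ count the windows containing slot $t$. Maximizing over $S$ first in Lemma 3 shows that the system is infeasible exactly when some finite pattern has positive *value*
$$\sum_t(\nu(t)-m)^+-\sum_jL_j .$$

Define a weighted digraph whose states are the vectors $(a_\tau)$ with $1\le a_\tau\le T_\tau$. Here $a_\tau$ is the time since the last release of $\tau$, capped at $T_\tau$. An arc does the following.

1. Choose $X\subseteq\{\tau:a_\tau=T_\tau\}$ and set $a_\tau=0$ for $\tau\in X$.
2. Collect weight $(|\{\tau:a_\tau<D_\tau\}|-m)^+-\sum_{\tau\in X}L_\tau$.
3. Replace every $a_\tau$ by $\min(a_\tau+1,T_\tau)$.

Finite patterns correspond to closed walks through the idle state $(T_\tau)$, and value equals weight. Every state can reach the idle state. So a positive closed walk through the idle state exists exactly when a positive simple cycle is reachable from it: decompose the walk, or conversely repeat the cycle often enough.

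Such a cycle and a path to it can be guessed arc by arc. Each has at most $\prod_\tau T_\tau$ arcs, so the states, counters and running weight take polynomially many bits. Savitch's theorem finishes the proof. ∎

## 3. An intermediate problem

Both reductions start from this problem: given a circuit describing the arcs of a digraph $\Gamma$ on $\{0,1\}^n$, does $\Gamma$ have a directed cycle?

This problem is PSPACE-hard. Indeed, it is PSPACE-complete to decide whether the orbit of $x$ under a circuit $f:\{0,1\}^k\to\{0,1\}^k$ contains a point whose $i$-th bit is 1 (see [13]). Take vertices $(z,t)$ with $0\le t<2^k$. Add arcs $(z,t)\to(f(z),t+1)$ for $t<2^k-1$, and arcs $(z,t)\to(x,0)$ whenever $z_i=1$. A cycle exists exactly when the orbit contains such a point.

A *sum system* consists of an integer $W$, a finite set $Y$ of positive integers called *labels*, a set $\Theta\subseteq Y+Y$, and a label $\pi$, such that:

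- **(S1)** $4y<W$ for all $y\in Y$, $3s\le W$ for all $s\in\Theta$, and $6\pi\ge W$.
- **(S2)** No label is a sum of two labels, and $\pi+\pi$ is the only way to write $2\pi$ as a sum of two labels.

A *chain of length $N$* consists of partitions $Y=A_t\sqcup B_t$ for $1\le t\le N$, and representations
$$s=\alpha_t^s+\beta_t^s,\qquad \alpha^s_t\in A_t,\quad \beta^s_t\in B_t\qquad(s\in\Theta),$$
such that for every $t<N$:

- **(C1)** $\alpha_t^s+\beta_{t+1}^s+2s\le W$ for all $s\in\Theta$.
- **(C2)** $\pi$ belongs to exactly one of $A_t$ and $A_{t+1}$.

Condition (C1) is equivalent to each of
$$\alpha^s_t-\alpha^s_{t+1}\le W-3s,\qquad \beta^s_{t+1}-\beta^s_t\le W-3s. \tag{1}$$

**Lemma 5.** From the circuit for $\Gamma$ one can compute in polynomial time a sum system, with $W$ polynomially bounded, such that:

- if $\Gamma$ has a cycle, there are chains of every length with $\pi\in A_1$;
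- if there is a chain of length $2^n$, then $\Gamma$ has a cycle.

*Proof.* It suffices to arrange that a chain of length $N$ exists exactly when $\Gamma$ has a walk with $N$ arcs. We can then obtain $\pi\in A_1$ by dropping the first term of a longer chain if necessary.

**Step 1: a formula.** Introduce two *ports* $(d^b,x^b)\in\{0,1\}\times\{0,1\}^n$, for $b=0,1$. Using auxiliary variables, write a 3-CNF formula $\psi$ expressing the following: $d^0\ne d^1$, and for the $b$ with $d^b=1$, the pair $(\overline{x^{1-b}},x^b)$ is an arc of $\Gamma$. The bar denotes bitwise complement. A satisfying assignment thus describes an arc, with its head at one port and its tail at the other.

Call satisfying assignments $v_1,\dots,v_N$ *linked* by alternating bits $b_1,\dots,b_N$ if port $b_t$ has complementary values in $v_t$ and $v_{t+1}$, for each $t<N$. Consecutive arcs are then glued head to tail, and each arc uses different ports for its two neighbours. So a linked sequence is a walk, read forwards or backwards. Conversely, every walk gives a linked sequence: put the head of its $t$-th arc at port $b_t$.

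**Step 2: inequalities.** Introduce Boolean *signals*: $o$ and $o'$, a signal $[l]$ for each literal $l$ of either sign, and a signal $w_c$ for each clause $c$. Read $l$ as true when $[l]\ne o$.

A *gadget* is a quadruple $(u_1,u_2,u_3,u_4)$ of signals. It is *satisfied* if $u_1\ne u_2$ or $u_3\ne u_4$. The *plain* gadgets are:

- $(o,o',o,o')$;
- $([z],[\neg z],[z],[\neg z])$ for each variable $z$;
- $([l_1],o,w_c,o')$ and $(w_c,[l_2],w_c,[l_3])$ for each clause $c=l_1\vee l_2\vee l_3$.

These express $\psi$, for either value of $o$. If $l_1$ is false, they force $w_c=o$, so $l_2$ or $l_3$ is true. Conversely, for a satisfied clause take $w_c=o$ if $l_2\vee l_3$ holds, and $w_c=o'$ otherwise.

The *link* gadgets are $(o,o',[l],o)$ for each literal $l$ of port 0, and $(o',o,[l],o)$ for each literal $l$ of port 1. They are automatically satisfied. Call a link gadget *engaged* if $u_3=u_4$, that is, if $l$ is false.

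A sequence of signal assignments is *valid* if:

- each assignment satisfies all gadgets;
- $o$ alternates;
- no link gadget is engaged at both $t$ and $t+1$ while its $u_1$ changes from 0 to 1.

Let $b_t$ be the value of $o$ at time $t$. The last condition says that no literal of port $b_t$ is false at both times, which means that this port is complemented. So valid sequences of length $N$ exist exactly when linked sequences do.

**Step 3: numbers.** Take one *object* for each signal and four objects $g_1,\dots,g_4$ for each gadget $g$. Let $r$ be the number of objects not of the form $g_4$.

Choose positive integers $e_1,\dots,e_r$ that satisfy no nontrivial integer relation $\sum c_ie_i=0$ with $\sum|c_i|\le12$. A greedy choice excludes at most $12(2r+1)^{11}$ values at each step, so it takes polynomial time and gives polynomially bounded numbers. Assign these numbers as the values $e(\cdot)$ of the $r$ objects, and put
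$$e(g_4)=e(g_1)+e(g_2)-e(g_3).$$

Two different unordered pairs of objects, with repetition allowed, have the same $e$-sum only if they are $\{g_1,g_2\}$ and $\{g_3,g_4\}$. To see this, note that such an equality must hold formally in the $e_i$. Group the coordinates into one block per signal and one per gadget. Each object is a vector supported in its block, with coordinate sum 1. So the two pairs use the same blocks with the same multiplicities, and can differ only if they lie in a single gadget block. There the four vectors form a parallelogram, and only its two diagonals share a midpoint.

Let $M=\max|e(\cdot)|$. Give the objects $g_1,g_2,g_3,g_4$ of each link gadget the *levels* $\lambda=3,1,2,2$. Give all other objects level 0. Identify each object with the label
$$100M\lambda+4M+e .$$
Modulo $100M$, labels lie in $[3M,5M]$ and sums of two labels lie in $[6M,10M]$. Hence the labels are distinct, and the coincidences among pair sums are exactly $g_1+g_2=g_3+g_4$.

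For every gadget $g=(u_1,\dots,u_4)$, put the four sums $g_i+u_i$ and the sum $g_1+g_2$ into $\Theta$. Let $W=1350M$, and let $\pi$ be the label $g_1$ of any link gadget. Then (S2) holds. So does (S1), since $y\le305M$, $s\le410M$ and $\pi\ge303M$.

Read a partition as assigning 1 to $A$ and 0 to $B$. The sum $g_i+u_i$ has a representation exactly when $g_i$ and $u_i$ have opposite values. Given this, $g_1+g_2$ has a representation exactly when $g$ is satisfied. Condition (C2) then says that $o$ alternates.

The left side of (C1) is a sum of six labels. It is at most $1330M$ if their levels total at most 13, and exceeds $1400M$ otherwise. The latter happens only when $s=g_1+g_2$ for a link gadget and $\alpha^s_t=\beta^s_{t+1}=g_1$.

When a link gadget is not engaged, we can represent $s$ by $\{g_3,g_4\}$ and avoid $g_1$. When it is engaged, we must use $g_1$, as $\alpha$ if $u_1=0$ and as $\beta$ if $u_1=1$. So the representations can be chosen to satisfy (C1) exactly when the last condition of validity holds. Thus chains of length $N$ exist exactly when valid sequences do. ∎

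## 4. Proof of Theorem 1

Take the sum system of Lemma 5. We construct a task system, with polynomially bounded numbers, that is infeasible exactly when $\Gamma$ has a cycle. This suffices because PSPACE is closed under complement.

### 4.1 The tasks

Put
$$K=2W,\qquad G=2K,\qquad \gamma=G+1,\qquad \Lambda=(K-1)\gamma,\qquad P=6\Lambda .$$
Let $\varepsilon_i=1$ if $i\in Y$, and $\varepsilon_i=0$ otherwise. Let $\mathcal P$ be the set of the first $n$ primes greater than 3.

We describe a task by numbers $k,d,T$, meaning $(C,D,T)=(d+2-k,\,d+1,\,T)$. Its windows have the form $[r,r+d]$, and a window is scoring exactly when it contains at least $k$ points of $S$.

| task | $k$ | $d$ | $T$ | copies |
|---|---|---|---|---|
| spacer | $1$ | $0$ | $G$ | $w$ |
| frame | $K$ | $\Lambda$ | $P$ | $w$ |
| mirror $i$, for $0\le i<W$ | $i+1$ | $i\gamma+\varepsilon_i$ | $\Lambda-i\gamma$ | $2$ |
| sum $s$, for $s\in\Theta$ | $K-s$ | $\Lambda-s\gamma-2$ | $P-(W-3s)\gamma$ | $2$ |
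| parity | $2K-2\pi$ | $P+\Lambda-2\pi\gamma-2$ | $2P$ | $4$ |
| clock $p$, for $p\in\mathcal P$ | $pK$ | $(p-1)P+\Lambda$ | $pP$ | $2p$ |
| bonus | $1$ | $0$ | $3P$ | $3$ |

In every row $k\le d+1\le T$, so these are constrained-deadline tasks. Call the tasks of the last five rows *inner*, and let $h$ be their number, counting copies. Put
$$R=4W+2|\Theta|+2n+3,\qquad w=hK-R,\qquad m=h+w .$$
We have $w>0$ because $R\le2h$. All parameters, and the number of tasks, are polynomially bounded.

### 4.2 A cycle gives an overloaded set

Let $N=2\prod_{p\in\mathcal P}p$, and take a chain of length $N$ with $\pi\in A_1$. Put $c_t=tP$. Let $S$ consist of the points
$$c_t+i\gamma+\mathbf 1[i\in A_t],\qquad c_t+\Lambda-i\gamma-\mathbf 1[i\in B_t]\qquad(1\le t\le N,\ 0\le i<W).$$
Since $0$ and $W-1$ are not labels, these $KN$ points are at least $G$ apart, and $K$ of them lie in each $[c_t,c_t+\Lambda]$. Start windows at the following times.

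- **Spacer:** every point of $S$.
- **Frame:** every $c_t$.
- **Mirror $i$:** $c_t-\mathbf 1[i\in B_t]$, and again $\Lambda-i\gamma$ slots later. These windows contain the first and the last $i+1$ points of $[c_t,c_t+\Lambda]$.
- **Sum $s$:** $c_t+\alpha_t^s\gamma+1$. This window ends at the point $c_t+\Lambda-\beta^s_t\gamma-1$.
- **Parity:** $c_t+\pi\gamma+1$ for odd $t$. This window ends at the point $c_{t+1}+\Lambda-\pi\gamma-1$.
- **Clock $p$:** $c_t$ for $t\equiv1\pmod p$.
- **Bonus:** $c_t$ for $t\equiv1\pmod 3$.

All these windows are scoring. The starts for the sum tasks are legal by (1), and the others are legal by inspection. Counting copies, the inner tasks collect at least
$$4WN+2|\Theta|N+2N+2nN+3\lceil N/3\rceil>RN,$$
because $3\nmid N$. Therefore
$$\Phi(S)>wKN+wN+RN-(h+w)KN=0 .$$

### 4.3 An overloaded set consists of frames

Conversely, suppose $\Phi(S)>0$.

Take an optimal family for the spacer and delete all points of $S$ that it does not cover. The spacer's score is unchanged. There are exactly $m$ non-spacer tasks, so $\Phi$ does not decrease. The points of $S$ are now at least $G$ apart. For every such set,
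$$\Phi(S)=wF_{\rm frame}(S)+\sum_{\tau\text{ inner}}F_\tau(S)-h|S| .$$
The frame, mirror, sum and bonus tasks have $d<kG$. Their windows therefore contain at most $k$ points, and each of their scoring windows scores exactly 1.

Next take an optimal family $[c_t,c_t+\Lambda]$ for the frame task, so that $c_{t+1}-c_t\ge P$. Delete all points that it does not cover. There are $h$ inner tasks, so again $\Phi$ does not decrease. The $K$ points in $[c_t,c_t+\Lambda]$ form a *frame*, and
$$0<\Phi(S)=\sum_{\tau\text{ inner}}F_\tau(S)-R\cdot(\text{number of frames}). \tag{2}$$

In a frame with origin $c$, number the points from the left as $\ell_0<\ell_1<\cdots$, and from the right as $\rho_0>\rho_1>\cdots$. Since $\Lambda=(K-1)G+K-1$, both $\ell_i-c$ and $c+\Lambda-\rho_i$ lie in
$$[\,iG,\ iG+K-1\,]. \tag{3}$$

A *run* is a maximal sequence of consecutive frames in which $c_{t+1}-c_t\le P+2\Lambda$. Fix an optimal family for each inner task, using the same family for all copies of a task.

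**Lemma 6.** Each window in these families scores exactly 1 and meets only one run. On a run of $N$ frames, the number of windows is at most $2N$ for a mirror, $N$ for a sum task, $N/2$ for parity, $N/p$ for clock $p$, and $\lceil N/3\rceil$ for the bonus. If mirror $i$ has two windows in a frame, they contain $\ell_0,\dots,\ell_i$ and $\rho_i,\dots,\rho_0$ respectively.

*Proof.* Different frames are at least $5\Lambda$ apart, so each mirror, sum or bonus window meets only one frame.

*Mirror $i$.* Suppose two windows in a frame start at $r<r'$. Let $\ell_{i'}$ be the last point of the first window, and $\rho_{j'}$ the first point of the second. Then $i',j'\ge i$, and (3) gives
$$T\le r'-r\le\rho_{j'}-\ell_{i'}+d\le T+2i+\varepsilon_i-(i'+j'-2i)G. \tag{4}$$
Now $2i+\varepsilon_i<K<\min(G,T)$. Hence $i'=j'=i$. Also $r'-r<2T$, which rules out three windows in one frame.

*Sum $s$.* Each window contains more than half of its frame, so there is at most one per frame.

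*Parity.* We have $k>K$ and $d<P+\Lambda$. So a scoring window meets exactly two frames, which are consecutive and in the same run. Suppose its points extend from $\ell_i$ in the first frame to $\rho_j$ in the second. Scoring means $i+j\le2\pi$. By (3),
$$P+\Lambda-(i+j)G-2(K-1)\le d<P+\Lambda-2\pi G .$$
Since $G=2K$, this forces $i+j=2\pi$, so the score is 1. The window contains more than half of each of its frames. Different windows therefore use disjoint pairs of frames.

*Clock $p$.* Since $d<pP-\Lambda$, a window meets at most $p$ frames. A scoring window thus contains exactly $p$ whole consecutive frames and scores 1. Their first and last origins differ by at most $d+\Lambda=(p-1)P+2\Lambda$, so they lie in one run.

*Bonus.* Consider two frames of a run whose indices differ by at most 2. Their points are at most $2(P+2\Lambda)+\Lambda<3P$ apart. So any three consecutive frames of a run hold at most one window. ∎

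### 4.4 The clocks force a long computation

By (2), there is a run, say of $N$ frames, on which the inner tasks collect more than $RN$. The bounds of Lemma 6, multiplied by the numbers of copies, total
$$(R-1)N+3\lceil N/3\rceil\le RN+2 .$$
Any shortfall from one of the bounds $2N$, $N$, $N/2$ or $N/p$ costs at least 2, because these tasks have $2$, $2$, $4$ and $2p$ copies. So all these bounds are attained exactly. In particular, every $p\in\mathcal P$ divides $N$, and $N\ge2^n$. Number the frames of this run $1,\dots,N$.

**Spacing.** Mirror 0 has two windows in every frame, so $\ell_0=c_t$ and $\rho_0=c_t+\Lambda$. The windows of clock $p$ split the run into consecutive blocks of $p$ frames. Their length forces every spacing inside a block to equal $P$. Hence $c_{t+1}-c_t=P$ unless every $p\in\mathcal P$ divides $t$. In particular, $c_{t+1}-c_t=P$ for all $1\le t<2^n$.

**Partitions.** In frame $t$, for $0\le i<W$, define
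$$a_i=\ell_i-c_t-i\gamma,\qquad b_i=c_t+\Lambda-i\gamma-\rho_i .$$
The length of the two windows of mirror $i$ gives $a_i\le\varepsilon_i$ and $b_i\le\varepsilon_i$. The inequality $T\le\rho_i-\ell_i+d$ from (4) gives $a_i+b_i\le\varepsilon_i$.

Put $A_t=\{i:a_i=1\}\subseteq Y$ and $B_t=Y\setminus A_t$. Then $b_j=1$ implies $j\in B_t$.

**Condition (C1).** The window of sum task $s$ in frame $t$ contains exactly the points from some $\ell_\alpha$ to some $\rho_\beta$, where $\alpha+\beta=s$. Therefore
$$\Lambda-s\gamma-a_\alpha-b_\beta\le d=\Lambda-s\gamma-2 .$$
This forces $a_\alpha=b_\beta=1$. So $\alpha^s_t:=\alpha$ lies in $A_t$, and $\beta^s_t:=\beta$ lies in $B_t$. Equality holds in the display, so the window starts exactly at $c_t+\alpha^s_t\gamma+1$. For $t<2^n$, the separation of the starts gives
$$P+(\alpha^s_{t+1}-\alpha^s_t)\gamma\ge P-(W-3s)\gamma,$$
which is (1).

**Condition (C2).** The parity windows pair frames $t$ and $t+1$ for odd $t$. The points of such a window extend from $\ell_i$ in frame $t$ to $\rho_j$ in frame $t+1$, where $i+j=2\pi$. Since $c_{t+1}-c_t\ge P$, its length forces $a_i=1$ in frame $t$ and $b_j=1$ in frame $t+1$. So $i\in A_t$ and $j\in B_{t+1}$. By (S2), $i=j=\pi$.

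The first $2^n$ frames thus give a chain, and $\Gamma$ has a cycle by Lemma 5. Together with Lemma 3 and Proposition 4, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use the same sum system. With binary input, a single task with an exponentially long deadline can replace the clocks. The parameters of Section 4 are no longer in use. Put
$$\omega=|Y|^2+1,\qquad U=20\omega,\qquad Z=10WU,\qquad P=3Z+WU=3.1Z .$$

Define the following *short* tasks, and let $m$ be their number. Their deadlines are fixed in Section 5.3.

| task | $T$ | $C$ |
|---|---|---|
| round | $P$ | $3Z-2\omega$ |
| anchor | $Z$ | $Z-2\omega$ |
| label $(y,i)$, for $y\in Y$ and $0\le i<\omega$ | $Z+yU+i$ | $T-1$ |
| sum $s$, for $s\in\Theta$ | $Z+sU$ | $T-1$ |
| parity | $2Z+(W-2\pi)U$ | $T-1$ |

For now, every short job runs for $C$ consecutive slots from its release. A *hole* is a slot in which some short task is idle. We use two immediate facts.

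- A task is idle for at least $T-C$ of any $T$ consecutive slots.
- A task is idle in the $T-C$ slots just before, and just after, each of its jobs.

A *round* with origin $c$ is an interval $[c+\omega,c+3Z-\omega)$ occupied by a job of the round task. Every slot outside the rounds is a hole. Put $q=4\omega+|Y|$, and call a round *tight* if it contains at most $q$ holes.

### 5.1 Tight rounds encode chains

**Lemma 7.** A tight round has exactly $q$ holes. Taking its origin as 0, there is a partition $Y=A\sqcup B$ such that its holes are:

- $2\omega$ slots within $3\omega$ of $Z$, and $2\omega$ slots within $3\omega$ of $2Z$;
- one slot within $4\omega$ of $2Z+yU$ for each $y\in A$;
- one slot within $4\omega$ of $Z-yU$ for each $y\in B$.

*Proof.* The anchor, label and sum tasks have $Z\le T\le1.1Z$. Each of them releases a job at some $r\in[0.4Z,1.6Z]$. Otherwise it would be idle throughout $[1.5Z,1.6Z]$, which has more than $q$ slots.

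For the anchor, this gives idle intervals $I=[r-2\omega,r)$ and $I+Z$ inside the round. The round has at most $|Y|<2\omega$ other holes. So neither the $Z$ slots before $I$ nor the $Z$ slots after $I+Z$ can lie entirely inside the round. This gives $Z-\omega<r<Z+3\omega$, which locates $I$ and $I+Z$ as claimed.

For a label or sum task, the job gives a *pair* of holes $x=r-1$ and $x+T$ in the round, with $x<1.6Z$ and $x+T>1.3Z$.

Fix $y$. The $\omega$ tasks $(y,i)$ give distinct pairs, and at most $|Y|^2<\omega$ pairs avoid $I\cup(I+Z)$. So for some $i$ we have $x\in I$ or $x+T\in I+Z$. The other hole of that pair is within $4\omega$ of $2Z+yU$ or of $Z-yU$, respectively.

Since $U=20\omega$, these holes are distinct for different $y$ and lie outside $I\cup(I+Z)$. We have found $q$ holes, so there are no others. ∎

Thus every hole of a tight round with origin $c$ is of one of two kinds:

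- a *left* hole, within $4\omega$ of $c+Z-\beta U$ for some *index* $\beta\in B\cup\{0\}$;
- a *right* hole, within $4\omega$ of $c+2Z+\alpha U$ for some *index* $\alpha\in A\cup\{0\}$.

These holes are within $0.1Z$ of $c+Z$ and $c+2Z$ respectively. A hole of nonzero index is not adjacent to another hole.

**Lemma 8.** If $N+2$ consecutive rounds are tight and their origins are exactly $P$ apart, there is a chain of length $N$.

*Proof.* Take the partitions given by Lemma 7.

The pair of sum task $s$ in round $t$ consists of a left hole and a right hole. Their indices $\beta^s_t$ and $\alpha^s_t$ satisfy $|\alpha^s_t+\beta^s_t-s|\,U\le8\omega$. Hence $\alpha^s_t+\beta^s_t=s$, and both indices are nonzero by (S2).

Let $x$ be the right hole of this pair, and $x'$ the left hole of the task's pair in round $t+1$. The task is idle at $x$ and $x'$, and busy at $x+1$ and $x'-1$. So it releases jobs at $x+1$ and at $x'-T+1$. The second release is later, because $x'-x\ge1.9Z>T$. Therefore
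$$2Z+2sU=2T\le x'-x\le 2Z+(W-\alpha^s_t-\beta^s_{t+1})U+8\omega .$$
Since $8\omega<U$, this is (C1).

The parity task has $2Z\le T\le2.1Z$, so it is idle somewhere in every round. It cannot be idle at both a left and a right hole of one round: it would have to be busy somewhere between them, and a whole job does not fit there. Call the round *left* or *right* according to where the parity task is idle.

Suppose round $t$ is right and is not the last round. Let $x$ be the task's last idle slot in it. A job starts at $x+1$, so the task is idle at $x+T\in c_{t+1}+[0.8Z,1.1Z]$. Thus round $t+1$ is left. Comparing positions as above, the indices of $x$ and $x+T$ sum to $2\pi$. By (S2) both equal $\pi$, so $\pi\in A_t$.

Symmetrically, if round $t$ is left and is not the first, then round $t-1$ is right and $\pi\in B_t$. The two kinds of round therefore alternate, and (C2) holds once the first and last rounds are discarded. ∎

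**Lemma 9.** Suppose there is a chain of even length $N$ with $\pi\in A_1$. Then some release pattern has $N$ tight rounds with origins exactly $P$ apart.

*Proof.* Put $c_t=tP$. Release the round task at $c_t+\omega$. Release the anchor at $c_t+\omega+jZ$ for $j=0,1,2$. Inside round $t$, the anchor is idle exactly on $c_t+[Z-\omega,Z+\omega)$ and $c_t+[2Z-\omega,2Z+\omega)$. We arrange that the only other holes in the round are $c_t+2Z+yU$ for $y\in A_t$, and $c_t+Z-yU$ for $y\in B_t$.

For a task with $C=T-1$, a *triple at $x$* means releases at $x+1-T$, $x+1$ and $x+1+T$. It keeps the task busy strictly between $x-T$ and $x+2T$, except at $x$ and $x+T$.

For each label or sum task and each $t$, use a triple at $c_t+x_t$, as follows.

| task | $x_t$ | $x_t+T$ |
|---|---|---|
| label $(y,i)$ with $y\in A_t$ | $Z-i$ | $2Z+yU$ |
| label $(y,i)$ with $y\in B_t$ | $Z-yU$ | $2Z+i$ |
| sum $s$ | $Z-\beta^s_tU$ | $2Z+\alpha^s_tU$ |

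In each case $x_t-T\le0$ and $x_t+2T\ge3Z$. So the triple covers the round except for two permitted holes.

Consecutive triples are legal if $x_t-x_{t+1}\le P-3T$. For sum tasks this is (1). For label tasks, $4y<W$ gives
$$x_t-x_{t+1}\le yU\le (W-3y)U-3i=P-3T .$$

For the parity task, use a triple at $x=c_t+2Z+\pi U$ for each odd $t$. Then $x+T=c_{t+1}+Z-\pi U$, so both holes are permitted. Since $W\ge3\pi$, we have $x-T\le c_t$ and $x+2T\ge c_{t+1}+3Z$, so the triple covers the rest of both rounds. Consecutive triples are legal because $W\le6\pi$ gives $3T\le2P$. ∎

### 5.2 A gap in the number of holes

Put $\kappa=q+WU+2\omega$ and $N=8P(2^n+3)$. The number $\kappa$ counts the holes of a tight round together with the minimum pause after it. Note that $\kappa\le P/2$.

**Lemma 10.** If $\Gamma$ has a cycle, some release pattern has an interval of $NP$ slots with at most $\kappa N$ holes. Otherwise, in every release pattern, every interval of $NP$ slots has more than $\kappa N+P$ holes.

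*Proof.* The first statement follows from Lemmas 5 and 9.

For the second, suppose an interval of $NP$ slots has at most $\kappa N+P$ holes. Say it contains $k$ whole rounds, of which $b$ are not tight. Let $e$ count the consecutive pairs of these rounds whose origins are more than $P$ apart. Comparing lengths gives $k\le N$ and $e\le(N-k+1)P$.

The interval meets at most two further rounds. By Lemma 7, its number of holes is at least
$$NP-(k+2)(3Z-2\omega)+kq+b\ \ge\ \kappa N+(N-k)(P-\kappa)+b-2P .$$
Hence $(N-k)P/2+b\le3P$. It follows that $N-k\le6$ and $b+e\le7P$.

Remove the rounds that are not tight, and cut wherever the spacing exceeds $P$. This leaves at most $8P$ stretches, containing in total at least $N-6-7P\ge8P(2^n+2)$ rounds. One stretch has at least $2^n+2$ rounds. By Lemmas 8 and 5, $\Gamma$ has a cycle. ∎

### 5.3 The last task

Add one *long* task with
$$C=\kappa N+P+1,\qquad D=T=(N+1)P .$$
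These numbers have polynomially many bits, and $C\le D$. There are now $m+1$ tasks on $m$ processors. For EDF and RM, give each short task $D=T$. For feasibility and online feasibility, give each short task $D=C$.

**Suppose $\Gamma$ has no cycle.** Consider the online policy that runs every short job immediately and runs the long job in the holes. Jobs that need less than their full $C$ only create more holes. By Lemma 10, every long job finishes within $NP$ slots of its release, so all deadlines are met.

RM is exactly this policy, because the long task has the largest $T$. During the first $NP$ slots of a long job's window, its deadline is more than $P$ away, whereas the deadline of any pending short job is at most $P$ away. By induction on time, EDF also coincides with this policy.

**Suppose $\Gamma$ has a cycle.** Take the pattern and the interval $J$ of Lemma 10, and release one long job at the start of $J$. Let all jobs need their full $C$.

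Until the end of $J$, every short job runs without delay under RM and under EDF. When the short tasks have $D=C$, the same holds in any schedule that meets their deadlines. The long job therefore receives at most $\kappa N$ slots in $J$, and at most $P$ in the rest of its window. It misses its deadline.

This proves all the hardness claims of Theorem 2. Membership in PSPACE follows from Proposition 4 for feasibility, and from the polynomial-space schedulability test of [2] for EDF and RM. ∎

## 6. Scope

In both theorems, $m$ is part of the input. The results do not settle the complexity for a fixed number $m\ge2$ of processors. Online feasibility is now known to be PSPACE-hard and, by [2], to lie in EXPTIME; its exact complexity is not determined here.

## References

1. S. Baruah, K. Pruhs. Open problems in real-time scheduling. *Journal of Scheduling* 13, 2010.
2. V. Bonifaci, A. Marchetti-Spaccamela. Feasibility analysis of sporadic real-time multiprocessor task systems. *Algorithmica* 63, 2012. arXiv:1004.2033.
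3. V. Bonifaci, A. Marchetti-Spaccamela. Feasibility analysis of recurrent DAG tasks is PSPACE-hard. *Theoretical Computer Science*, 2025.
4. L. Chen, N. Megow, K. Schewior. An $O(\log m)$-competitive algorithm for online machine minimization. *SIAM Journal on Computing* 47, 2018.
5. F. Eisenbrand, T. Rothvoß. EDF-schedulability of synchronous periodic task systems is coNP-hard. SODA 2010.
6. P. Ekberg, W. Yi. Uniprocessor feasibility of sporadic tasks with constrained deadlines is strongly coNP-complete. ECRTS 2015.
7. P. Ekberg, W. Yi. Fixed-priority schedulability of sporadic tasks on uniprocessors is NP-hard. RTSS 2017.
8. G. Geeraerts, J. Goossens, M. Lindström. Multiprocessor schedulability of arbitrary-deadline sporadic tasks: complexity and antichain algorithm. *Real-Time Systems*, 2013.
9. H.-M. Ho, J. Ouaknine. The cyclic-routing UAV problem is PSPACE-complete. FoSSaCS 2015.
10. W. A. Horn. Some simple scheduling algorithms. *Naval Research Logistics Quarterly* 21, 1974.
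11. J. Y.-T. Leung, M. L. Merrill. A note on preemptive scheduling of periodic, real-time tasks. *Information Processing Letters* 11, 1980.
12. J. B. Orlin. The complexity of dynamic languages and dynamic optimization problems. STOC 1981.
13. K. Perrot, S. Sené, L. Tapin. Foundations of block-parallel automata networks. arXiv:2503.04591, 2025.
14. *Pinwheel Scheduling is PSPACE-Complete.* arXiv:2611.34869, 2026.
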